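\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\nh}{\widehat{\mathfrak n}_+}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Bosonic formula for principal subspaces]
{Demazure operators and a bosonic formula for principal subspaces
of arbitrary type and highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

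\begin{abstract}
We prove a bosonic formula for the character of the principal subspace
generated by any extremal vector of any integrable highest weight module
over an untwisted affine Lie algebra. For the vacuum modules over
$\widehat{\mathfrak{sl}}_{n+1}$ it reduces to the formula of Feigin, Jimbo and Miwa.
All these characters are produced by one $q$-difference operator, a limit of
Demazure operators. We write its coefficients as finite sums of factorized
terms in every type. For the classical types we also obtain sums of
Gelfand-Zetlin type, whose denominators are attached to affine roots.
\end{abstract}

\maketitle

\section{Introduction}

The Weyl-Kac formula writes the character of an integrable module as a sum
over its extremal weights, with coefficients which are explicit products
independent of the highest weight. Expansions of this kind are called bosonic.
This paper is about bosonic formulas for principal subspaces, where
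each coefficient is no longer one product but a finite sum of products.

Let $\g$ be a simple Lie algebra with maximal nilpotent subalgebra
$\mathfrak n_+$, and set $\nh=\mathfrak n_+\otimes\C[t,t^{-1}]$.
Let $L(\La)$ be the integrable $\widehat\g$-module with highest weight
$\La=k\La_0+\la$, $k\ge1$. Its top component is the irreducible $\g$-module
$V_\la$, whose character we denote by $\chi_\la$. The principal subspace
of Feigin and Stoyanovsky \cite{FS} is
\[
V^{k,\la}=U(\nh)V_\la\subset L(\La).
\]
For $\g=\mathfrak{sl}_2$ its character is the Rogers-Selberg function
\[
\ch V^{k,\la}=\sum_{m\ge0}
\frac{q^{km^2}z^{km}\,\chi_\la(q^{2m}z)}
{(q^{2m+1}z)_\infty(q)_m(q^{1-2m}z^{-1})_m},
\qquad (a)_m=\prod_{i=0}^{m-1}(1-q^ia).
\]

In higher rank, bosonic formulas for $\mathfrak{sl}_3$ were found in
\cite{FFJMM}, and Warnaar \cite{W} obtained a formula of Rogers-Selberg type
for $\mathfrak{sl}_3$ and all $\la$.
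Feigin, Jimbo and Miwa \cite{FJM} treated $\mathfrak{sl}_{n+1}$ with $\la=0$.
They wrote each coefficient as a sum of factorized terms over Gelfand-Zetlin
patterns, and called this a desingularization.
For simply-laced $\g$ and $\la=0$, an expansion in terms of scalar products of
Whittaker vectors follows from \cite{FFJMM2} and the fermionic formula.
Those scalar products are characters of zastava spaces \cite{BF}.
Fermionic formulas are known in all types for the vacuum modules and some
rectangular weights \cite{G,BK,BKP}, and, with inverse Kostka polynomials
as coefficients, for all weights of $\mathfrak{sl}_{n+1}$ \cite{AKS}.
To our knowledge no bosonic formula for general $\la$ was known beyond $\mathfrak{sl}_3$.

We remove the restrictions on both $\g$ and $\la$. We show that
\begin{equation}\label{intro}
\ch V^{k,\la}=\sum_{\beta\in Q^\vee_+}q^{k(\beta,\beta)/2}z^{k\beta}\,
\tilde J_\beta(q,q^\beta z)\,\chi_\la(q^\beta z),
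\end{equation}
where $\beta$ runs over the non-negative combinations of simple coroots and
$\tilde J_\beta$ is independent of $k$ and $\la$.
More generally, Theorem \ref{main} gives the character of $U(\nh)v$ for every
extremal vector $v$. This includes the space generated by the highest
weight vector, which is the principal subspace in the convention of \cite{G,BK}.

We desingularize $\tilde J_\beta$ in two ways.
Proposition \ref{chain} holds for every $\g$. Its terms are labelled by chains
in $Q_+^\vee$, and have factors $1-q^{(\ga,\ga)/2}z^\ga$ in the denominators.
Theorem \ref{GZ} holds in types $A,B,C,D$. As in \cite{FJM}, its terms are
labelled by triangular arrays, and the denominators contain only factors
$1-q^s$ and $1-q^sz^\al$ with $\al$ a root.
We do not have a formula of this second kind for the exceptional types.

The method is to exhaust a principal subspace by translates of Demazure modules.
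The translated Demazure operators converge to a difference operator $\cE$,
which is characterized by a simple equation.
Theorems \ref{main} and \ref{GZ} follow from this, with no use of fermionic
formulas or quantum groups. Proposition \ref{chain} takes the known fermionic
formula for $\la=0$ as an input.

Several ingredients come from earlier work. The interpretation of bosonic
formulas as fixed point formulas on the closure of an $\widehat N_+$-orbit is due to
\cite{FS}. For limits of Demazure modules see \cite{FoL}.
The operators $M_\mu$ below are degenerations of Macdonald operators; they were
used to generate graded characters in \cite{DK}.
For simply-laced $\g$ the recursion \eqref{rec} is that of \cite{FFJMM2}.
Lemma \ref{inter} is an identity of kernel function type, proved by the usual
residue method (cf.\ \cite{KNS}). The type $C$ coefficient in \eqref{cG} is not new:
it occurs in the $C_n$ Rogers-Selberg identity of \cite{GOW}, and a branching
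formula of the same shape for a $q$-Toda function of the dual type $B$ is proved
in \cite{HOS}. For isotropic flag varieties, related expressions for $K$-theoretic
$J$-functions were conjectured in \cite{T}.

\section{Demazure operators for translations}\label{sec:2}

In this section we study Demazure operators attached to large translations
and construct their limit.

\subsection{Difference operators}

Let $\Delta\supset\Delta_+$ be the roots and the positive roots of $\g$,
$\al_1,\ldots,\al_n$ the simple roots, $W$ the Weyl group and $w_0$ its longest element.
We identify the Cartan subalgebra $\mathfrak h$ with its dual by the invariant form
for which long roots have square length $2$. Thus $\al_i^\vee=r_i\al_i$ with
$r_i\in\{1,2,3\}$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices,
and $Q^\vee_+=\sum_i\Z_{\ge0}\al_i^\vee$. We write $\beta\ge\ga$ if $\beta-\ga\in Q^\vee_+$.

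Put $q=e^{-\delta}$, $z^\ga=e^\ga$ for $\ga\in\mathfrak h^*$, and $z_i=z^{\al_i}$.
The affine Weyl group is $\widehat W=Q^\vee\rtimes W$, and $P^\vee\rtimes W$ is its
extended version. Translations act by
$t_\mu(\al+m\delta)=\al+(m-(\mu,\al))\delta$, that is,
\[
t_\mu f(z)=f(q^\mu z)\,t_\mu,\qquad q^\mu z=(q^{(\mu,\al_i)}z_i)_{1\le i\le n}.
\]
In the smash product of $\Q(q,z_1,\ldots,z_n)$ with $P^\vee\rtimes W$, set
\[
D_i=\frac1{1-e^{-\al_i}}+\frac1{1-e^{\al_i}}s_i\qquad(0\le i\le n).
\]
For a reduced expression $w=s_{i_1}\cdots s_{i_l}\pi$ with $\ell(\pi)=0$,
the product $D_w=D_{i_1}\cdots D_{i_l}\pi$ depends only on $w$.
We have $D_wD_{w'}=D_{ww'}$ when the lengths add, $s_iD_i=D_i$, and $D_w(1)=1$.

The roots $\ga_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$ are the positive roots made
negative by $w^{-1}$. Expanding the product, we get
\begin{equation}\label{expand}
D_w=\sum_{F\subset\{1,\ldots,l\}}
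\prod_{j\notin F}\frac1{1-e^{w_j\ga_j}}
\prod_{j\in F}\frac1{1-e^{-w_j\ga_j}}\cdot w_{l+1}w .
\end{equation}
Here $w_j$ is the product of the reflections $s_{\ga_i}$ with $i\in F$, $i<j$,
in increasing order of $i$. The element $w_{l+1}w$ is obtained from the reduced
expression by deleting the letters in $F$.

Call $w$ \emph{maximal} if $w^{-1}\al<0$ for all $\al\in\Delta_+$, that is, if $w$ is
the longest element of $Ww$. Then $uD_w=D_w$ for $u\in W$.
Let $\mu,\nu$ be dominant coweights. A positive root made negative by $t_{-\mu}$ has
the form $-\al+m\delta$ with $\al\in\Delta_+$. Such a root stays positive under $t_\nu$,
and under $w^{-1}$ for maximal $w$. Hence
\begin{equation}\label{add}
\ell(t_{-\mu}w)=\ell(t_{-\mu})+\ell(w)\qquad
\text{if $w$ is maximal or $w=t_{-\nu}$.}
\end{equation}

Define $\Sph\bigl(\sum f_{\eta,u}t_\eta u\bigr)=\sum f_{\eta,u}t_\eta$,
where $\eta\in P^\vee$, $u\in W$. On $W$-invariant functions an operator acts as its
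image under $\Sph$. If $\Sph(B)$ commutes with $W$, then
$\Sph(AB)=\Sph(A)\Sph(B)$. For dominant $\mu$ we set
\[
M_\mu=\Sph(D_{t_{-\mu}}),\qquad N_\mu=t_\mu M_\mu .
\]

\begin{lem}\label{M}
The operator $M_\mu$ commutes with $W$, and $M_\mu M_\nu=M_{\mu+\nu}$.
It involves only those $t_\eta$ with $\eta\in-\mu+Q^\vee$ in the convex hull of $-W\mu$;
in particular $\eta\ge-\mu$. The coefficient of $t_{-\mu}$ is
\begin{equation}\label{lead}
\prod_{\al\in\Delta_+}\prod_{m=0}^{(\mu,\al)-1}\frac1{1-q^{-m}z^\al}.
\end{equation}
\end{lem}
\begin{proof}
Since $\Sph(D_{w_0})=1$, \eqref{add} gives $M_\mu=\Sph(D_{t_{-\mu}w_0})$.
The element $t_{-\mu}w_0$ is maximal, so $M_\mu$ commutes with $W$.
The product rule now follows from \eqref{add}.

The group elements in \eqref{expand} for $w=t_{-\mu}$ are below $t_{-\mu}$ in the Bruhat
order. It is standard that $t_\eta u\le t_{-\mu}$ forces the stated condition on $\eta$
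(see \cite[Chapter 2]{M}). By \eqref{add}, $t_{-\mu}$ is the shortest element of $t_{-\mu}W$,
so only $F=\emptyset$ contributes to the coefficient of $t_{-\mu}$.
The $\ga_j$ are the roots $\al+m\delta$ with $\al\in\Delta_+$ and $0\le m<(\mu,\al)$.
This gives \eqref{lead}.
\end{proof}

\subsection{The limit operator}

Let $\cR=\Q((q))[[z_1,\ldots,z_n]]$. For each real root $\ga$ we expand
$1/(1-e^\ga)$ in $\cR$. If $\ga=\al+m\delta$ with $\al\in\Delta_+$, then
\begin{equation}\label{div}
\frac1{1-e^\ga}\in1+z^\al\cR,\qquad \frac1{1-e^{-\ga}}\in z^\al\cR .
\end{equation}
Let $\cA$ be the algebra of formal sums $\sum_{\beta\in Q^\vee_+}c_\beta t_\beta$
with $c_\beta\in\cR$. Convergence in $\cA$ means $q$-adic convergence of the coefficient
of each $z^\ga t_\beta$. Multiplication is continuous, because each coefficient of a
product is a finite sum. By Lemma \ref{M}, $N_\mu\in\cA$.

For dominant $\mu$, give $z^\ga t_\beta$ the $\mu$-degree $(\mu,\ga)\ge0$.
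Taking the part of $\mu$-degree zero is an algebra homomorphism $Y\mapsto Y^{[\mu]}$.
For regular $\mu$ it is the specialization $z=0$.

All the constructions of this section apply equally to the root system of a reductive
Lie algebra. We use them for $\Delta^\mu=\{\al\in\Delta\mid(\mu,\al)=0\}$,
and indicate this by a superscript.

\begin{lem}\label{levi}
For dominant $\mu,\nu$ we have $(N_\nu)^{[\mu]}=N_\nu^{\Delta^\mu}$.
In particular $(N_\mu)^{[\mu]}=1$ and $N_\nu|_{z=0}=1$.
\end{lem}
\begin{proof}
Use \eqref{expand} for $w=t_{-\nu}$. Every $\ga_j$ satisfies $(\mu,\ga_j)\ge0$.
Suppose that $F$ contains an index $j$ with $(\mu,\ga_j)>0$, and take the first one.
Then $w_j$ is a product of reflections in roots orthogonal to $\mu$, so
$(\mu,w_j\ga_j)=(\mu,\ga_j)>0$. By \eqref{div} this term has no part of $\mu$-degree zero.
For the other $F$, the same argument shows that each factor with $(\mu,\ga_j)>0$
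has degree zero part $1$. We are left with the sum \eqref{expand} formed from the
subsequence of those $\ga_j$ which are orthogonal to $\mu$.

The $\ga_j$ are the walls crossed, in order, by a minimal gallery from the fundamental
alcove to its translate by $-\nu$. Erasing the walls which do not belong to $\Delta^\mu$
leaves a gallery for $\Delta^\mu$ which crosses no wall twice, and is therefore minimal.
So the subsequence comes from a reduced expression of $t_{-\nu}$ for $\Delta^\mu$.
\end{proof}

Consider the following equation for $Y\in\cA$:
\begin{equation}\label{eig}
YM_\mu=t_{-\mu}Y,\qquad\text{that is,}\qquad(t_\mu Yt_{-\mu})N_\mu=Y.
\end{equation}

\begin{prop}\label{E}
\begin{enumerate}
\item For a fixed dominant $\mu$, a solution of \eqref{eig} is determined by $Y^{[\mu]}$.
\item There is a unique $\cE\in\cA$ with $\cE|_{z=0}=1$ which solves \eqref{eig}
for all dominant $\mu$.
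\item We have $\cE^{[\mu]}=\cE^{\Delta^\mu}$.
\item If $\mu$ is regular, then $\cE=\lim_{j\to\infty}N_{j\mu}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y_d$ and $N_{\mu,d}$ be the parts of $\mu$-degree $d$. Since $N_{\mu,0}=1$,
equation \eqref{eig} says
\[
(1-q^d)Y_d=\sum_{d'<d}q^{d'}Y_{d'}N_{\mu,d-d'} .
\]
So there is exactly one solution for each $Y_0$. This proves (1).

Fix a regular $\mu$, and let $\cE$ be the solution with $\cE|_{z=0}=1$.
For dominant $\nu$, the element $t_\nu\cE M_\nu\in\cA$ solves the same equation,
because $M_\mu$ and $M_\nu$ commute. It equals $1$ at $z=0$ by Lemma \ref{levi},
so it is $\cE$. This proves (2).

For (3), apply $Y\mapsto Y^{[\mu]}$ to the equation $(t_\nu\cE t_{-\nu})N_\nu=\cE$ with $\nu$ regular,
and use Lemma \ref{levi} and the uniqueness.
Finally $\cE$ is invertible, and $N_{j\mu}=(t_{j\mu}\cE^{-1}t_{-j\mu})\cE$.
The conjugation multiplies the coefficient of $z^\ga t_\beta$ by $q^{j(\mu,\ga)}$.
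For regular $\mu$ the first factor therefore tends to $1$, which proves (4).
\end{proof}

We define $\tilde J_\beta(q,z)\in\cR$ by
\begin{equation}\label{Jdef}
\cE=\sum_{\beta\in Q^\vee_+}\tilde J_\beta(q,q^\beta z)\,t_\beta .
\end{equation}
By \eqref{lead} and Proposition \ref{E}(4),
$\tilde J_0=\prod_{\al\in\Delta_+}(qz^\al)_\infty^{-1}$.

\section{Characters of the principal subspaces}\label{sec:3}

Let $\La=k\La_0+\la$ be dominant integral of level $k\ge1$. For $w\in\widehat W$ let
$v_{w\La}\in L(\La)$ be an extremal vector of weight $w\La$, and set
\[
V_w(\La)=U(\nh)v_{w\La},\qquad L_w(\La)=U(\widehat{\mathfrak b})v_{w\La},
\]
where $\widehat{\mathfrak b}$ is the standard Borel subalgebra of $\widehat\g$.
Thus $V^{k,\la}=V_{w_0}(\La)$ and $V_\la=L_{w_0}(\La)$.
The Demazure character formula \cite[Chapter 8]{Ku} states that the character of the
finite-dimensional space $L_w(\La)$ is $D_w(e^\La)$.

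We omit the factor $e^{k\La_0}$ from all characters, and write
$\chi_w(q,z)=\ch L_w(\La)$. With this convention $t_\beta$, $\beta\in Q^\vee$, acts by
\begin{equation}\label{act}
f(z)\mapsto\xi_\beta^k f(q^\beta z),\qquad \xi_\beta=q^{(\beta,\beta)/2}z^\beta .
\end{equation}
The following is our main result.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, and $\La$ any dominant integral weight of level $k\ge1$.
If $w\in\widehat W$ is maximal, then
\begin{equation}\label{bos}
\ch V_w(\La)=\sum_{\beta\in Q^\vee_+}q^{k(\beta,\beta)/2}z^{k\beta}\,
\tilde J_\beta(q,q^\beta z)\,\chi_w(q,q^\beta z)
\end{equation}
as series in $z$ over $\Q((q))$. In particular \eqref{intro} holds.
For arbitrary $w\in\widehat W$, there is $\mu\in Q^\vee$ such that $w'=t_{-\mu}w$ is maximal, and then
\[
\ch V_w(\La)=\xi_\mu^k\cdot\bigl(\ch V_{w'}(\La)\bigr)(q,q^\mu z).
\]
\end{thm}
\begin{proof}
By integrability, $t_\mu$ ($\mu\in Q^\vee$) lifts to a linear automorphism
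$\tilde t_\mu$ of $L(\La)$ which permutes the weight spaces of $L(\La)$, and by conjugation
the root spaces of $\widehat\g$, according to $t_\mu$.
It normalizes $\nh$, so $V_w(\La)=\tilde t_\mu V_{t_{-\mu}w}(\La)$.
Since $(t_{-\mu}w)^{-1}\al=w^{-1}\al-(\mu,\al)\delta$, the element $t_{-\mu}w$ is maximal for
$\mu$ deep in the dominant chamber. This proves the last assertion.

Now let $w$ be maximal and $\mu\in Q^\vee$ regular dominant. The conjugate of
$\widehat{\mathfrak b}$ by $\tilde t_\mu$ is the direct sum of two subalgebras
$\mathfrak n^\mu$ and $\mathfrak a^\mu$. The first is spanned by the root spaces for
\[
\al+m\delta\qquad(\al\in\Delta_+,\ m\ge-(\mu,\al)).
\]
The second is spanned by the Cartan subalgebra of $\widehat\g$ and the root spaces for
\[
m\delta\quad(m>0),\qquad-\al+m\delta\quad(\al\in\Delta_+,\ m>(\mu,\al)).
\]
The latter roots are sent to positive roots by $w^{-1}$, so $\mathfrak a^\mu$ preserves
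$\C v_{w\La}$. By the Poincar\'e-Birkhoff-Witt theorem,
\[
\tilde t_\mu L_{t_{-\mu}w}(\La)=U(\mathfrak n^\mu)v_{w\La}.
\]
The function $\chi_w$ is $W$-invariant. Hence the Demazure formula and \eqref{add} give
\begin{equation}\label{approx}
\ch U(\mathfrak n^\mu)v_{w\La}=t_\mu D_{t_{-\mu}}(\chi_w)=N_\mu(\chi_w).
\end{equation}

Replace $\mu$ by $j\mu$ and let $j\to\infty$. The algebras $\mathfrak n^{j\mu}$ increase
to $\nh$. The weight spaces of $L(\La)$ are finite-dimensional and only non-negative
powers of $q$ occur, so the left side of \eqref{approx} tends to $\ch V_w(\La)$,
$q$-adically in each coefficient of $z$.
On the right side, $\chi_w$ is a finite sum of monomials and $k\ge1$.
By \eqref{act}, each coefficient of $z$ in $Y(\chi_w)$ depends on only finitely many
coefficients of $Y\in\cA$. So the right side tends to $\cE(\chi_w)$ by
Proposition \ref{E}(4). This is \eqref{bos}.
\end{proof}

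Substituting \eqref{expand} for $\chi_w=D_w(e^\La)$, we see that the character of every $V_w(\La)$
has the form $\sum_{y\in\widehat W}C_{w,y}\,e^{y\La}$ with $C_{w,y}$ independent of $\La$.
Each $C_{w,y}$ is a finite sum of shifted functions $\tilde J_\beta$ multiplied by products of
factors $1/(1-e^\ga)$, where the $\ga$ are real roots.

It remains to compute $\tilde J_\beta$. Let $r=\max_ir_i$. For
$\beta=\sum_id_i\al_i^\vee$ put $(q)_\beta=\prod_i(q)_{d_i}$, and let $Q_s^\vee$ be the
span of the $\al_i^\vee$ with $r_i>1$. For $\beta\ge\beta'\ge0$ set
\[
K_{\beta,\beta'}=
\sum_{\substack{\beta=\ga_0\ge\ga_1\ge\cdots\ge\ga_r=\beta'\\ \ga_1-\ga_r\in Q_s^\vee}}
\ \prod_{p=1}^r\frac{\xi_{\ga_p}^{1/r}}{(q)_{\ga_{p-1}-\ga_p}} .
\]
Note that $K_{\beta,\beta}=\xi_\beta$. If $\g$ is simply-laced, then
$K_{\beta,\beta'}=\xi_{\beta'}/(q)_{\beta-\beta'}$.

\begin{prop}\label{chain}
For every simple $\g$ we have
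\[
\tilde J_\beta(q,z)=\frac{J_\beta(q,z^{-1})}{\prod_{\al\in\Delta_+}(qz^\al)_\infty},
\qquad
J_\beta(q,z)=\sum_{\beta=\beta_0>\beta_1>\cdots>\beta_s=0}\
\prod_{j=1}^s\frac{K_{\beta_{j-1},\beta_j}}{1-\xi_{\beta_{j-1}}},
\]
where the finite sum is over chains of any length $s\ge0$.
\end{prop}
\begin{proof}
Write $V^k=V^{k,0}$. We use the fermionic formula of Georgiev, Butorac and Ko\v zi\'c
\cite{G,Bu1,Bu2,BK}, stated for all types in \cite[Section 1.4]{BKP}:
\[
\ch V^k=\sum_{m_{i,s}\ge0}
\frac{q^{\frac12\sum(\al_i,\al_j)\min(r_js,\,r_is')m_{i,s}m_{j,s'}}
\prod_iz_i^{\sum_ssm_{i,s}}}{\prod_{i,s}(q)_{m_{i,s}}},
\]
where $1\le i\le n$ and $1\le s\le r_ik$.
Put $\eta_p=\sum_i\sum_{s\ge pr_i/r}m_{i,s}\al_i^\vee$. The formula becomes
\[
\ch V^k=\sum\ \prod_{p=1}^{rk}\frac{\xi_{\eta_p}^{1/r}}{(q)_{\eta_p-\eta_{p+1}}},
\]
summed over $\eta_1\ge\cdots\ge\eta_{rk}\ge\eta_{rk+1}=0$ such that
$\eta_p-\eta_{p+1}\in Q^\vee_s$ unless $r$ divides $p$.
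Let $a_\ga(z)\in\Q(q)[z]$ be the part of this sum for $k=1$ with $\eta_1=\ga$; thus $a_0=1$.
For general $k$, fix $\ga=\eta_{r(k-1)+1}$ and subtract $\ga$ from the preceding $\eta_p$.
Since $\xi_{\ga+\eta}(z)=\xi_\ga(z)\xi_\eta(q^\ga z)$, we get
\[
\ch V^k=\sum_{\ga\in Q_+^\vee}a_\ga(z)\,\xi_\ga^{k-1}\,(\ch V^{k-1})(q,q^\ga z).
\]
Insert \eqref{intro} with $\la=0$ on both sides. The result is
$\sum_\beta f_\beta\xi_\beta^k=0$ for all $k\ge1$, where
\[
f_\beta=\xi_\beta\tilde J_\beta(q,q^\beta z)
-\sum_{0\le\ga\le\beta}a_\ga(z)\tilde J_{\beta-\ga}(q,q^\beta z)\in\cR .
\]

We claim that each $f_\beta$ vanishes. Let $|\beta|$ be the total degree of $z^\beta$, and let
$P(X)=\prod(X-\xi_{\beta'})$, over $\beta'\ne\beta$ in $Q^\vee_+$ with $|\beta'|\le|\beta|$.
Then $\sum_{\beta'}f_{\beta'}P(\xi_{\beta'})\xi_{\beta'}^k=0$, so
$f_\beta P(\xi_\beta)\xi_\beta^k$ has order at least $k(|\beta|+1)$ in $z$.
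Thus $f_\beta P(\xi_\beta)$ has order at least $k$ for every $k$.
As $P(\xi_\beta)\ne0$, the claim follows.

By induction on $\beta$, the ratio $\tilde J_\beta/\tilde J_0$ is a rational function.
Denote it by $J_\beta(q,z^{-1})$. Divide the equation $f_\beta=0$ by $\tilde J_0(q,q^\beta z)$
and replace $z$ by $q^{-\beta}z^{-1}$. We have
$\xi_\beta(z)\xi_\eta(q^{-\beta}z^{-1})=\xi_{\beta-\eta}(z)$. Setting
$\ga_p=\beta-\eta_{r+1-p}$, we find
$\xi_\beta\,a_\ga(q^{-\beta}z^{-1})=K_{\beta,\beta-\ga}$. Therefore
\begin{equation}\label{rec}
J_\beta=\sum_{0\le\beta'\le\beta}K_{\beta,\beta'}J_{\beta'},\qquad J_0=1.
\end{equation}
Moving the term $\beta'=\beta$ to the left and iterating, we obtain the sum over chains.
\end{proof}

For $\mathfrak{sl}_{n+1}$, \eqref{rec} is the fermionic recursion which determines the
functions $J_{d_1,\ldots,d_n}$ of \cite{FJM}. Hence the case $\la=0$ of \eqref{intro}
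is their Theorem 3.1.

\medskip
\noindent{\it Example.}
For $\g=\mathfrak{sp}_4$ with $\al_1$ short, we have
$J_{\al_i^\vee}=1/((1-q)(1-qz_i))$ and
\[
J_{\al_1^\vee+\al_2^\vee}=
\frac{1+q(1-q)z_1z_2-q^2z_1^2z_2}{(1-q)^2(1-qz_1)(1-qz_2)(1-qz_1^2z_2)}.
\]

\section{Gelfand-Zetlin type decomposition}\label{sec:4}

In this section we factor $\cE$ for the classical Lie algebras along the tower
$\mathfrak{gl}_1\subset\cdots\subset\mathfrak{gl}_n\subset\g$.

\subsection{The factors}

Let $\cE^A_n,\cE^B_n,\cE^C_n,\cE^D_n$ be the operators $\cE$ for
$\mathfrak{gl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$.
The first is the same as that for $\mathfrak{sl}_n$.
We use the standard coordinates $x_1,\ldots,x_n$. The monomials $z^\al$, $\al\in\Delta_+$,
are the $x_i/x_j$ ($i<j$) and, in type $G=B,C,D$, the elements of
\[
S^D=\{x_ix_j\}_{i<j},\qquad S^B=S^D\cup\{x_i\}_i,\qquad S^C=S^D\cup\{x_i^2\}_i .
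\]
Let $T_i$ be the shift $x_i\mapsto qx_i$. For an integer vector $m$ we write
$T^m=\prod_iT_i^{m_i}$ and
\[
y_i=q^{m_i}x_i .
\]
We work in the algebra of formal power series over $\Q((q))$ in
$x_1/x_2,\ldots,x_{n-1}/x_n,x_n$ and $T_1/T_2,\ldots,T_{n-1}/T_n,T_n$.
It contains $\cA$ for each of the four types.

Define $X_n^A=\sum_mc^A_m(x)T^m$, summed over $m\in\Z^{n+1}$ with
$m_1,\ldots,m_n\ge0$ and $\sum_{i=1}^{n+1}m_i=0$, where
\begin{equation}\label{cA}
c^A_m=\frac{\prod_{i<j\le n+1}(1-y_i/y_j)}{\prod_{i<j\le n}(1-x_i/x_j)}\cdot
\frac{\prod_{i=1}^{n+1}x_i^{m_i}q^{m_i(m_i-1)/2+(i-1)m_i}}
{\prod_{i,j=1}^n(x_j/y_i)_{m_i}\prod_{j=1}^n(x_j/y_{n+1})_\infty}.
\end{equation}
For $G=B,C,D$ define $X^G_n=\sum_{m\in\Z_{\ge0}^n}c_m^G(x)T^m$, where
\begin{equation}\label{cG}
c_m^G=\frac{\Pi(y)}{\Pi(x)}\cdot
\frac{q^{-n(m_1+\cdots+m_n)}\,\zeta_m}{\prod_{\sigma\in S^G}(q\sigma)_\infty}
\prod_{i,j=1}^n\frac{(x_ix_j)_{m_i}}{(x_j/y_i)_{m_i}} .
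\end{equation}
Here $\Pi(x)=\prod_i(1-x_i^2)\prod_{i<j}(x_i-x_j)(1-x_ix_j)$. In type $C$ we set
$\zeta_m=\prod_ix_i^{2m_i}q^{m_i^2}$, and in types $B,D$ we set $\zeta_m=1$.

\begin{thm}\label{GZ}
We have
\begin{align*}
\cE^A_n&=X_1^AX_2^A\cdots X_{n-1}^A,\\
\cE^B_n&=\Bigl(\sum_{s\ge0}\frac{1}{(q)_s}T_n^s\Bigr)
\Bigl(\sum_{s\ge0}\frac{q^{s^2}x_n^s}{(q)_s}T_n^s\Bigr)\cE^A_nX_n^B,\\
\cE^C_n&=\cE^A_nX_n^C,\\
\cE^D_n&=\Bigl(\sum_{s\ge0}\frac{(q^{s+1}x_n^2)_s}{(q)_s}T_n^s\Bigr)
\Bigl(\sum_{s\ge0}\frac{q^{s^2}(x_{n-1}x_n)^s}{(q)_s}T_{n-1}^s\Bigr)\cE^A_nX_n^D
\qquad(n\ge2).
\end{align*}
\end{thm}

By \eqref{Jdef}, $\tilde J_\beta(q,q^\beta z)$ is the coefficient of $t_\beta$ on the right side.
This coefficient is a finite sum of factorized terms. They are labelled by a triangular
array of non-negative integers, with one row for each operator $X$, and by two further
integers in types $B$ and $D$. The factor $1-x_i^2$ of $\Pi(x)$ cancels against
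$(x_i^2)_{m_i}$ if $m_i>0$, and against $1-y_i^2$ if $m_i=0$.
So the denominators contain only factors $1-q^s$ and $1-q^sz^\al$ with $\al\in\Delta$.

\subsection{Intertwining relations}

Let $M_n^G$ be the operator $M_\mu$ for the coweight with $t_\mu=T_1$.
By Lemma \ref{M} it involves only the $W$-conjugates of $T_1^{-1}$ and, in type $C$, the
identity. Its coefficients are found from \eqref{lead}, $W$-invariance and $M_\mu(1)=1$:
\begin{align*}
M^A_n&=\sum_{i=1}^nA_{i,n}(x)T_i^{-1},&
A_{i,n}(x)&=\prod_{j\le n,\ j\ne i}\frac1{1-x_i/x_j},\\
M^G_n&=G^0(x)+\sum_{i=1}^n\sum_\pm G_i^\pm(x)T_i^{\pm1},&
G_i^\pm(x)&=\frac{a(x_i^{\mp1})}{\prod_{j\ne i}(1-x_i^{\mp1}/x_j)(1-x_i^{\mp1}x_j)} .
\end{align*}
Here $G=B,C,D$, with $n\ge2$ for $D$, and respectively
\[
a(u)=\frac1{1-u},\qquad\frac1{(1-u^2)(1-u^2/q)},\qquad1 .
\]
In types $B,D$ we have $G^0=0$, and in type $C$ we have $G^0=1-\sum_{i,\pm}G_i^\pm$.

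\begin{lem}\label{inter}
We have $X_n^AM^A_{n+1}=M_n^AX_n^A$. For $G=B,C,D$ we have
\[
X_n^GM_n^G=(M^A_n+\varrho)X_n^G,
\]
where $\varrho=x_1$ for $B_1$, $\varrho=x_1x_2$ for $D_2$, and $\varrho=0$ otherwise.
\end{lem}
\begin{proof}
Let $\ee_i$ be the unit vectors, and $g(u)=\prod_{j=1}^n(1-x_ju)$.
We drop the superscript of $c_m$, and put $c_m=0$ if $m_i<0$ for some $i\le n$.

\smallskip
\emph{Types $B,C,D$.} The coefficient of $T^m$ in $X_n^GM_n^G-M_n^AX_n^G$ is
\begin{equation}\label{coef}
c_m(x)G^0(y)+\sum_{i,\pm}c_{m\pm\ee_i}(x)\,G_i^\mp(T_i^{\pm1}y)
-\sum_iA_{i,n}(x)\,c_{m+\ee_i}(T_i^{-1}x).
\end{equation}
Suppose first that $m\notin\Z_{\ge0}^n$. All terms vanish unless $m_i=-1$ for one $i$ and the other
entries are non-negative. In that case put $m'=m+\ee_i$, so that $m'_i=0$. Then \eqref{cG} gives
\[
\frac{c_{m'}(T_i^{-1}x)}{c_{m'}(x)}
=a(x_i)\prod_{j\ne i}\frac{1-x_i/x_j}{(1-x_i/y_j)(1-x_iy_j)}
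=\frac{G_i^-(T_iy)}{A_{i,n}(x)},
\]
and the two remaining terms of \eqref{coef} cancel.

Now let $m\in\Z_{\ge0}^n$. Put $b(u)=qu^2$ in type $C$ and $b(u)=1$ otherwise, and set
\begin{gather*}
H(u)=\prod_{j}(1-u/y_j)(1-uy_j),\qquad h_i(u)=\prod_{j\ne i}(1-u/y_j)(1-uy_j),\\
\kappa(u)=q^{-n}(1-q^2u^2)a(qu)b(u),\qquad
\Omega=\frac{\kappa(u)\,g(u)}{g(1/(qu))\,H(u)}\,\frac{du}u .
\end{gather*}
In types $B,C,D$ respectively, $\kappa(u)$ equals
\[
q^{-n}(1+qu),\qquad\frac{q^{1-n}u^2}{1-qu^2},\qquad q^{-n}(1-q^2u^2).
\]
From \eqref{cG} we find, for $v=y_i^{\pm1}$,
\[
\frac{c_{m\pm\ee_i}}{c_m}=q^{-n}b(v)\,\frac{1-q^2v^2}{1-v^2}\,
\frac{h_i(qv)}{h_i(v)}\,\frac{g(v)}{g(1/(qv))} .
\]
The lower sign follows from the upper one by means of $h_i(1/u)=u^{2-2n}h_i(u)$.
It is also correct for $m_i=0$, since then $g(1/y_i)=0$.
As $G_i^\mp(T_i^{\pm1}y)=a(qv)/h_i(qv)$, we obtain
\begin{equation}\label{res1}
\frac{c_{m\pm\ee_i}(x)\,G_i^\mp(T_i^{\pm1}y)}{c_m(x)}=-\Res_{u=y_i^{\pm1}}\Omega .
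\end{equation}
Next replace $x_i$ by $u=x_i/q$ and $m$ by $m+\ee_i$, which leaves $y$ unchanged.
The three factors of \eqref{cG} are multiplied respectively by
\begin{gather*}
\frac{1-x_i^2}{1-u^2}\prod_{j\ne i}\frac{(1-x_i/x_j)(1-x_ix_j)}{(1-u/x_j)(1-ux_j)},
\qquad
\frac{q^{-n}b(u)a(x_i)}{\prod_{j\ne i}(1-x_ix_j)},\\
\frac{(1-u^2)g(u)}{H(u)}\prod_{j\ne i}\frac{(1-u/x_j)(1-ux_j)}{1-x_j/x_i}.
\end{gather*}
Hence
\begin{equation}\label{res2}
\frac{A_{i,n}(x)\,c_{m+\ee_i}(T_i^{-1}x)}{c_m(x)}
=\frac{\kappa(u)g(u)}{H(u)\prod_{j\ne i}(1-x_j/x_i)}\bigg|_{u=x_i/q}
=\Res_{u=x_i/q}\Omega .
\end{equation}
The form $\Omega$ is regular at $u=0$. By \eqref{res1}, \eqref{res2} and the residue theorem,
\eqref{coef} divided by $c_m$ is $G^0(y)$ plus the residues of $\Omega$ at infinity and at the
poles of $\kappa$.

At infinity, $\Omega$ is of order $u^{1-n}du/u$, $u^{-n}du/u$, $u^{2-n}du/u$ in types $B,C,D$.
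So it has a pole there only for $B_1$ and $D_2$, and the residues are $x_1$ and $x_1x_2$.
This settles types $B$ and $D$. In type $C$, the residue at $u=\pm q^{-1/2}$ is
\[
-\frac{q^{-n}}{2H(\pm q^{-1/2})}=-\frac1{2H(\pm q^{1/2})}.
\]
On the other hand, the residue theorem for $du/\bigl(u(1-u^2/q)H(u)\bigr)$ gives
$G^0(y)=\sum_\pm1/(2H(\pm q^{1/2}))$. These contributions cancel.

\smallskip
\emph{Type $A$.} For $m\in\Z^{n+1}$ with sum $-1$, the coefficient of $T^m$ in
$X_n^AM^A_{n+1}-M_n^AX_n^A$ is
\[
\sum_{i=1}^{n+1}c_{m+\ee_i}(x)A_{i,n+1}(T_iy)-\sum_{i=1}^nA_{i,n}(x)c_{m+\ee_i}(T_i^{-1}x).
\]
If $m_i=-1$ for one $i\le n$ and $m_j\geq0$ for the other $j\le n$, then for $m'=m+\ee_i$ we have
$c_{m'}(T_i^{-1}x)/c_{m'}(x)=A_{i,n+1}(T_iy)/A_{i,n}(x)$, and the two surviving terms cancel.
So we may assume $m_1,\ldots,m_n\ge0$. Define $c_m$ by \eqref{cA} for this $m$ also, and put
\[
\Omega=\frac{du}{g(1/(qu))\prod_{j=1}^{n+1}(1-u/y_j)} .
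\]
The same computation as above gives
\begin{align*}
\frac{c_{m+\ee_i}(x)A_{i,n+1}(T_iy)}{c_m(x)}
&=\frac{y_i}{g(1/(qy_i))\prod_{j\ne i}(1-y_i/y_j)}=-\Res_{u=y_i}\Omega,\\
\frac{A_{i,n}(x)c_{m+\ee_i}(T_i^{-1}x)}{c_m(x)}
&=\frac{x_i/q}{\prod_{j=1}^{n+1}(1-x_i/(qy_j))\prod_{j\le n,\,j\ne i}(1-x_j/x_i)}
=\Res_{u=x_i/q}\Omega .
\end{align*}
Since $\Omega$ has no other poles, the coefficient vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GZ}]
For $t_\mu=T_1$, the $\mu$-degree is the degree in $x_1$.
Proposition \ref{E}(1) holds, with the same proof, in the larger algebra of this section.
So an operator $Y$ equals $\cE_n^G$ as soon as
\begin{equation}\label{two}
YM_n^G=T_1^{-1}Y,\qquad Y|_{x_1=0}=\cE^G_n|_{x_1=0}.
\end{equation}
By Proposition \ref{E}(3), $\cE_n^G|_{x_1=0}$ is $\cE^G_{n-1}$ in the variables $x_2,\ldots,x_n$.
It equals $1$ for $\mathfrak{gl}_2$, $B_1$, $C_1$ and $D_2$.

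We also need the value of $X_n^G$ at $x_1=0$. For $n\ge2$, the terms of \eqref{cA} and \eqref{cG} with
$m_1>0$ vanish there, because $1/(x_2/y_1)_{m_1}$ is divisible by $x_1^{m_1}$.
The remaining terms give $X^G_{n-1}$ in the variables $x_2,x_3,\ldots$.
For \eqref{cG}, note that $\Pi(y)/\Pi(x)$ supplies the factor $q^{m_2+\cdots+m_n}$ needed to
change $n$ into $n-1$ in the exponent of $q$. The operators $X_1^A$ and $X_1^C$ become $1$ at $x_1=0$.

We argue by induction on $n$, starting from $\cE^A_1=1$. By Lemma \ref{inter},
\[
\cE^A_nX^A_nM^A_{n+1}=\cE_n^AM_n^AX^A_n=T_1^{-1}\cE_n^AX_n^A .
\]
The second condition of \eqref{two} holds by the induction hypothesis, so
$\cE^A_{n+1}=\cE^A_nX_n^A$. The same argument proves the formula in type $C$.
It also gives the induction step in type $B$ for $n\ge2$ and in type $D$ for $n\ge3$,
since then $\varrho=0$ and the two extra factors do not involve $x_1$.

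The cases $B_1$ and $D_2$ remain. Write the right side as $Y=Z_1Z_2\cE^A_nX_n^G$, where
$Z_2=\sum_sq^{s^2}\varrho^sT_1^s/(q)_s$. Comparing coefficients, we see that
\[
Z_2(T_1^{-1}+\varrho)=T_1^{-1}Z_2 .
\]
Moreover $\varrho$ commutes with $\cE_n^A$, and $Z_1$ commutes with $T_1$.
So Lemma \ref{inter} yields the first condition of \eqref{two}.
At $x_1=0$ both $Z_2$ and $\cE_n^A$ become $1$. In the case $D_2$, the operator $X_2^D$ becomes
\[
\sum_{s\ge0}\phi_s(x_2^2)T_2^s,\qquad
\phi_s(p)=\frac{1-q^{2s}p}{1-p}\,\frac{(-1)^sq^{s(s-1)/2}(p)_s}{(q)_s}.
\]
In its product with $Z_1$ on the right, the coefficient of $T_2^N$ is
\[
(qp)_{2N}\sum_{s=0}^N\frac{\phi_s(p)}{(q)_{N-s}(qp)_{N+s}}=\delta_{N,0}
\qquad(p=x_2^2),
\]
where the equality is the defining relation of the unit Bailey pair \cite{A}.
Thus $Z_1$ is the inverse of $X_2^D|_{x_1=0}$, and $Y|_{x_1=0}=1$.
In the case $B_1$ we have $X_1^B|_{x_1=0}=\sum_s\phi_s(0)T_1^s$, and the same identity
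with $p=0$ applies. This completes the proof.
\end{proof}

\begin{thebibliography}{FFJMM2}

\bibitem[A]{A}
G.~E.~Andrews, {\it Multiple series Rogers-Ramanujan type identities},
Pacific J. Math. {\bf 114} (1984) 267--283.

\bibitem[AKS]{AKS}
E.~Ardonne, R.~Kedem, M.~Stone,
{\it Fermionic characters of arbitrary highest-weight integrable
$\widehat{\mathfrak{sl}}_{r+1}$-modules}, arXiv:math/0504364.

\bibitem[BF]{BF}
A.~Braverman, M.~Finkelberg,
{\it Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds},
arXiv:1111.2266.

\bibitem[Bu1]{Bu1}
M.~Butorac, {\it Quasi-particle bases of principal subspaces for the affine Lie algebras
of types $B_l^{(1)}$ and $C_l^{(1)}$}, arXiv:1505.00450.

\bibitem[Bu2]{Bu2}
M.~Butorac, {\it Quasi-particle bases of principal subspaces of the affine Lie algebra
of type $G_2^{(1)}$}, Glas. Mat. {\bf 52} (2017) 79--98.

\bibitem[BK]{BK}
M.~Butorac, S.~Ko\v zi\'c,
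{\it Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$},
arXiv:1902.10794.

\bibitem[BKP]{BKP}
M.~Butorac, S.~Ko\v zi\'c, M.~Primc,
{\it Parafermionic bases of standard modules for affine Lie algebras}, arXiv:2002.00435.

\bibitem[DK]{DK}
P.~Di Francesco, R.~Kedem,
{\it Difference equations for graded characters from quantum cluster algebra},
Transform. Groups {\bf 23} (2018) 391--424.

\bibitem[FFJMM]{FFJMM}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin,
{\it Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian},
Adv. Stud. Pure Math. {\bf 54} (2009) 109--166.

\bibitem[FFJMM2]{FFJMM2}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin,
{\it Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian},
Lett. Math. Phys. {\bf 88} (2009) 39--77.

\bibitem[FJM]{FJM}
B.~Feigin, M.~Jimbo, T.~Miwa,
{\it Gelfand-Zetlin basis, Whittaker vectors and a bosonic formula for the
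$\mathfrak{sl}_{n+1}$ principal subspace}, arXiv:0907.2045.

\bibitem[FS]{FS}
B.~Feigin, A.~Stoyanovsky,
{\it Functional models for the representations of current algebras and the
semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf 28} (1994) 55--72.

\bibitem[FoL]{FoL}
G.~Fourier, P.~Littelmann,
{\it Tensor product structure of affine Demazure modules and limit constructions},
Nagoya Math. J. {\bf 182} (2006) 171--198.

\bibitem[G]{G}
G.~Georgiev,
{\it Combinatorial constructions of modules for infinite-dimensional Lie algebras, I.
Principal subspace}, J. Pure Appl. Algebra {\bf 112} (1996) 247--286.

\bibitem[GOW]{GOW}
M.~Griffin, K.~Ono, S.~O.~Warnaar,
{\it A framework of Rogers-Ramanujan identities and their arithmetic properties},
Duke Math. J. {\bf 165} (2016) 1475--1527.

\bibitem[HOS]{HOS}
A.~Hoshino, Y.~Ohkubo, J.~Shiraishi,
{\it Branching formula for $q$-Toda functions of type $B$}, arXiv:2103.04378.

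\bibitem[KNS]{KNS}
Y.~Komori, M.~Noumi, J.~Shiraishi,
{\it Kernel functions for difference operators of Ruijsenaars type and their applications},
SIGMA {\bf 5} (2009) 054.

\bibitem[Ku]{Ku}
S.~Kumar, {\it Kac-Moody groups, their flag varieties and representation theory},
Progr. Math. {\bf 204}, Birkh\"auser, 2002.

\bibitem[M]{M}
I.~G.~Macdonald, {\it Affine Hecke algebras and orthogonal polynomials},
Cambridge University Press, 2003.

\bibitem[T]{T}
K.~Taipale, {\it $K$-theoretic $J$-functions of type $A$ flag varieties}, arXiv:1110.3117.

\bibitem[W]{W}
S.~O.~Warnaar,
{\it An $A_2$ Bailey tree and $A_2^{(1)}$ Rogers-Ramanujan-type identities},
arXiv:2303.09069.

\end{thebibliography}
\end{document}
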